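\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bone}{\mathbf 1}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Approximation Schemes for Binary Quadratic Programming Problems\\ of Logarithmic Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

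\begin{abstract}
We study binary programs with $m$ quadratic constraints whose matrices are nonnegative and positive semidefinite. Elbassioni and Nguyen gave a PTAS for maximizing a linear function under such packing constraints when $m$ and the completely positive ranks of the matrices are constant. We determine how far the rank can grow. If the sum of the matrices has ordinary rank $r$, we find a $(1-\epsilon)$-approximate solution deterministically in time $(m/\epsilon)^{O(r)}n^{O(m/\epsilon)}$ times a polynomial in the input length. For fixed $m$ this is a PTAS whenever $r=O(\log n)$. This range is optimal: under the Exponential Time Hypothesis there is no PTAS for rank $\omega(\log n)$, even with one completely positive constraint.

We obtain the same running time for minimizing a linear function under $m$ quadratic covering constraints. For monotone submodular maximization we obtain the optimal ratio $1-1/e-\epsilon$ up to rank $O(\log n/\log\log n)$. The main tool is an algorithm that lists an $\epsilon$-net of the binary solutions of $x^TQx\le1$ in time $(1/\epsilon)^{O(r)}$ times a polynomial.
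\end{abstract}

\section{Introduction}
A quadratic knapsack constraint $x^TQx\le C$, with $x\in\{0,1\}^n$ and $Q$ positive semidefinite, bounds the Euclidean length of a sum of selected vectors. Such constraints describe power allocation in alternating current networks \cite{YC13,CEK14}, as well as gas transport and processor speed scaling \cite{KPRS22}. In the basic versions of these models the entries of $Q$ are nonnegative. A positive semidefinite matrix with nonnegative entries is called \emph{doubly nonnegative}. It is \emph{completely positive} if $Q=UU^T$ for some nonnegative $U$, and the least number of columns of such a $U$ is its \emph{cp-rank}. The cp-rank is at least the rank, and it can be infinite for a doubly nonnegative matrix.

For a linear objective, the two ends of the rank scale behave differently. Constant cp-rank admits a polynomial-time approximation scheme (PTAS), by a theorem of Elbassioni and Nguyen \cite[Theorem 3.1]{EN14}. Unrestricted rank is APX-hard \cite{KPRS22}. The scheme of \cite{EN14} rounds a vertex of a polytope and may lose one item per dimension. To pay for this loss it enumerates all sets of up to $\sum_i(r_i+1)/\epsilon$ items, where the $r_i$ are the cp-ranks. Its running time is therefore superpolynomial as soon as the ranks grow with $n$. In this paper we remove the rank from the exponent of $n$, and show that the boundary between the two regimes lies at rank $\Theta(\log n)$.

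\subsection{Our Contribution.}
Let the number $m$ of constraints be fixed, let their matrices $Q_1,\dots,Q_m$ be doubly nonnegative, and let $r$ be the rank of $\sum_iQ_i$.
\begin{itemize}
\item We give a PTAS for maximizing a linear function under packing constraints when $r=O(\log n)$ (Theorem~\ref{thm:lin}). Complete positivity is not needed. The scheme extends to quadratic objectives, products, sums of ratios and Pareto frontiers.
\item We show that $O(\log n)$ is the largest possible range under the Exponential Time Hypothesis (ETH), and that neither semidefiniteness nor nonnegativity can be dropped (Theorem~\ref{thm:hard} and the remark after it).
\item We give a PTAS for minimizing a linear function under covering constraints when $r=O(\log n)$ (Theorem~\ref{thm:cov}). In \cite{EN14} a quasi-polynomial scheme (QPTAS) is given for one constraint of constant cp-rank, and the case of several constraints is posed as an open question.
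\item For submodular objectives and $r=O(\log n/\log\log n)$, we obtain the ratio $1-1/e-\epsilon$ in the monotone case and $0.401-\epsilon$ in general (Theorem~\ref{thm:sub}). We do not know whether the factor $\log\log n$ is needed here.
\end{itemize}

\subsection{Previous Work.}
Frieze and Clarke \cite{FC84} gave a PTAS for a fixed number of linear constraints. Already for two constraints the exponent of $n$ must depend on $\epsilon$, unless $\mathrm{W}[1]=\mathrm{FPT}$ \cite{KS10}. For one quadratic constraint of cp-rank two, Chau et al.\ \cite{CEK14} gave a PTAS, which Elbassioni and Nguyen \cite{EN14} extended to constant $m$ and constant cp-ranks. In that setting, the latter paper also gives the ratios $1-1/e-\epsilon$ and $1/4-\epsilon$ for monotone and general submodular objectives. The QPTAS for covering was developed further by Elbassioni et al.\ \cite{EKN19}. Nguyen and Elbassioni \cite{NE21} later gave PTASs for a wider class of nonlinear programs that depend on a few linear combinations of the variables. To our knowledge all these schemes need constant rank, and our claims of novelty concern growing rank. For one doubly nonnegative constraint of arbitrary rank, Klimm et al.\ \cite{KPRS22} gave a $(\sqrt5-1)/2$-approximation.

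We use several known ideas. Guessing the most valuable items goes back at least to \cite{FC84}, and discarding a cheap group of items to create slack is used in \cite{CEK14,EN14}. We also use sign sketches \cite{AMS99}, modular hashing \cite{FKS84}, the perceptron argument, and the Frank--Wolfe method \cite{FW56}. Our recursion guesses intermediate states, as in \cite{CP05}. For submodular objectives we follow the outline of Kulik et al.\ \cite{KST13}: enumerate, solve the multilinear relaxation, and round.

\section{Nets for Doubly Nonnegative Matrices}\label{sec:net}
Throughout, the input is rational, $\cL\ge n$ is its total encoding length, $n\ge4$, $0<\epsilon\le1/2$, and logarithms are binary. We identify a set $S\subseteq[n]$ of \emph{items} with its characteristic vector $\bone_S$. The following theorem takes the place of the completely positive factorization used in \cite{EN14}.

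\begin{theorem}\label{thm:net}
Let $Q\in\QQ^{n\times n}$ be doubly nonnegative of rank at most $r$, where $r\ge1$. In deterministic time $(1/\epsilon)^{O(r)}\poly(\cL)$ one can list a family $\cF\subseteq\{0,1\}^n$ such that for every $x\in\{0,1\}^n$ with $x^TQx\le1$ there is a $y\in\cF$ with $(x-y)^TQ(x-y)\le\epsilon^2$.
\end{theorem}

The algorithm recursively cuts an unknown solution into pieces and guesses the vector sum of each piece. A naive guess costs $\Omega(r)$ bits at each of $\Theta(\log r)$ levels. We show that, thanks to nonnegativity, $O(1+2^{-j}r)$ bits suffice at level $j$ (Section~\ref{sec:code}). We then show how to combine the pieces so that only their \emph{squared} errors add up (Section~\ref{sec:mix}).

\subsection{Preliminaries}
Symmetric Gaussian elimination, followed by scaling with powers of two, gives $Q=V^TDV$, where $V\in\QQ^{r\times n}$ and $D$ is rational and diagonal with entries in $[1,4]$. We equip $\RR^r$ with the inner product $\ip a{a'}=a^TDa'$, its norm $\|\cdot\|$, and its unit ball $\cB$. Let $v_1,\dots,v_n$ be the columns of $V$, let $K$ be the cone they generate, and write $v(S)=\sum_{k\in S}v_k$. Then $\bone_S^TQ\bone_S=\|v(S)\|^2$. Since $Q$ is nonnegative,
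\begin{equation}\label{acute}
\ip a{a'}\ge0\quad\text{and}\quad\|a+a'\|^2\ge\|a\|^2+\|a'\|^2\qquad\text{for all }a,a'\in K.
\end{equation}

Let $\Gamma_\rho=\frac{\rho}{2\lceil\sqrt r\rceil}\ZZ^r$. The cells of this grid have diameter at most $\rho$. Rounding the coordinates of a point $a$ toward zero gives a grid point within distance $\rho$ of $a$ and of norm at most $\|a\|$. By comparing volumes, a ball of radius $R$ contains $(2+R/\rho)^{O(r)}$ grid points, and they can be listed coordinate by coordinate. We also use that rational convex quadratic programs with linear constraints can be solved exactly in polynomial time \cite{KTK80}.

\begin{fact}\label{f:trace}
If $\|v(S)\|\le1$, then $\sum_{k\in S}\|v_k\|^2\le1$ and $\sum_{k\in S}\|v_k\|\le\sqrt r$.
\end{fact}
\begin{proof}
The first bound follows from \eqref{acute}. For the second, ignore zero vectors and consider the self-adjoint map $Ta=\sum_{k\in S}\ip{v_k}{a}v_k/\|v_k\|$. Then
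\[
\Big(\sum_{k\in S}\|v_k\|\Big)^2=(\tr T)^2\le r\tr T^2=r\sum_{k,l\in S}\frac{\ip{v_k}{v_l}^2}{\|v_k\|\|v_l\|}\le r\sum_{k,l\in S}\ip{v_k}{v_l}\le r.\qedhere
\]
\end{proof}

\begin{fact}\label{f:hash}
Any at most $t$ elements of $[n]$ have distinct residues modulo some integer $p\le t^2\log n+2$.
\end{fact}
\begin{proof}
Otherwise, with $p_0=\lfloor t^2\log n+2\rfloor$, the number $\operatorname{lcm}(1,\dots,p_0)\ge2^{p_0-1}>n^{t^2}$ divides the product of their positive differences, which is at most $n^{t^2}$.
\end{proof}

\begin{fact}\label{f:sketch}
For $k\ge2$ and $0<\eta<1$ there are rational unit vectors $\xi_1,\dots,\xi_k\in\RR^q$, with $q=O(\eta^{-2}\log k)$ and computable in time $2^{O(q)}$, such that for all $a_i,a_i'\in K$,
\[
\Big\|\sum_ia_i\otimes\xi_i\Big\|\le\Big\|\sum_ia_i\Big\|,\qquad
\bigg|\,\Big\|\sum_i(a_i-a'_i)\otimes\xi_i\Big\|^2-\sum_i\|a_i-a_i'\|^2\bigg|\le\eta\Big\|\sum_i(a_i+a'_i)\Big\|^2 .
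\]
\end{fact}
\begin{proof}
Take a perfect square $q$ with $2ke^{-\eta^2q/2}<1$. By Hoeffding's inequality we can choose $\xi_i\in\{\pm q^{-1/2}\}^q$ one after another so that $|\xi_i^T\xi_j|\le\eta$ for $i\ne j$. Both bounds follow by expanding the squares, because \eqref{acute} gives $\ip{a_i}{a_j}\ge0$ and $|\ip{a_i-a_i'}{a_j-a_j'}|\le\ip{a_i+a_i'}{a_j+a_j'}$.
\end{proof}

\subsection{Small Codebooks}\label{sec:code}
The next lemma says that a distribution on $K\cap\cB$ with a short mean has low entropy. The exponent \emph{decreases} with $\delta$, although the required precision increases.

\begin{lemma}\label{l:entropy}
There is an absolute constant $c_0$ with the following property. Let $\delta=2^{-j}$ for an integer $j\ge1$. Let $X,X'$ be independent samples from a finitely supported distribution on $K\cap\cB$ with $\|\EE X\|\le\delta^3$. Then $\Pr[\|X-X'\|\le\delta]\ge2^{-c_0(1+\delta r)}$.
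\end{lemma}
\begin{proof}
Denote the probability by $\pi$. Apply Fact~\ref{f:sketch} with $k=\delta^{-6}$ and $\eta=\delta^2/64$. For independent samples $X_1,\dots,X_k$ we have $\EE\|\sum_iX_i\|^2\le k+k^2\delta^6=2k$. Call the tuple \emph{good} if $\|\sum_iX_i\|\le2\sqrt k$. This has probability at least $1/2$. The \emph{sketch} $\sum_iX_i\otimes\xi_i$ of a good tuple lies in a ball of radius $2\sqrt k$ in $\RR^{rq}$. Partition this ball into at most $(1+16/\delta)^{rq}$ sets of diameter at most $\delta\sqrt k/2$.

Let $X'_1,\dots,X'_k$ be an independent tuple. By the Cauchy--Schwarz inequality, with probability at least $\frac14(1+16/\delta)^{-rq}$ both tuples are good and their sketches lie in the same set. In that event Fact~\ref{f:sketch} gives
\[
\sum_i\|X_i-X_i'\|^2\le\delta^2k/4+16\eta k=\delta^2k/2,
\]
so $\|X_i-X'_i\|\le\delta$ for at least $k/2$ indices. The latter event has probability at most $2^k\pi^{k/2}$. Since $q=O(\delta^{-4}\log(1/\delta))$, we conclude that
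\[
\log\frac1\pi\le2+\frac2k\Big(2+rq\log(1+16/\delta)\Big)=O\big(1+r\delta^2\log^2(1/\delta)\big)=O(1+\delta r).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:code}
Let $\delta=2^{-j}$, $j\ge1$. In time $2^{O(r)}\poly(\cL,1/\delta)$ one can compute $w\in K\cap\cB$ and a set $W\subseteq\cB$ of size $2^{O(1+\delta r)}$ such that every $a\in K\cap\cB$ with $\ip wa\le\delta^6/4$ is within distance $3\delta$ of $W$.
\end{lemma}
\begin{proof}
Let $\beta=\delta^6$, and let $M=2^{O(1+\delta r)}$ be an integer larger than $2^{c_0(1+\delta r)}$. We proceed in rounds $t=0,1,\dots$, starting with $y_0=0$. In round $t$ put $w=y_t/\max\{t,1\}$, round it to $\tilde w\in\Gamma_{\beta/8}$, and define
\[
P=\{a\in K:\ \ip{\tilde w}a\le3\beta/8\}.
\]
For $a\in K\cap\cB$, the inequality $\ip wa\le\beta/4$ implies $a\in P$, and $a\in P$ implies $\ip wa\le\beta/2$. Let $\Pi$ be the nearest-point map onto $P$. It is computed by a convex quadratic program, is $1$-Lipschitz, and fixes $0$. Hence it maps $\cB$ into $P\cap\cB$.

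Start the round with $W=\{0\}$. While $|W|<M$, look for a point $g\in\Gamma_\delta\cap\cB$ within distance $5\delta$ of $W$ such that $\Pi(g)$ is farther than $2\delta$ from $W$, and add $\Pi(g)$ to $W$. If no such $g$ exists, output $(w,W)$. If $|W|$ reaches $M$, the round \emph{fails}, and we let $y_{t+1}$ be $y_t$ plus the average of $W$.

Suppose that $(w,W)$ is output. Let $a',a''\in P\cap\cB$, where $a'$ is within $3\delta$ of $W$ and $\|a'-a''\|\le\delta$. The rounding $g\in\Gamma_\delta\cap\cB$ of $a''$ is within $5\delta$ of $W$, so $\Pi(g)$ is within $2\delta$ of $W$. As $\|\Pi(g)-a''\|\le\delta$, the point $a''$ is also within $3\delta$ of $W$. Walking along a segment from $0$ shows that every point of $P\cap\cB$ is within $3\delta$ of $W$.

A failed round gives $\|y_{t+1}\|^2\le\|y_t\|^2+t\beta+1$. After $t=2/\beta$ failures we would have $\|y_t/t\|^2\le\beta/2+1/t=\delta^6$. Now $y_t/t$ is the mean of a uniformly random point from a uniformly random failed set $W$. A ball of radius $\delta$ contains at most one point of each such set, so it has probability at most $1/M$. This contradicts Lemma~\ref{l:entropy}. Thus there are at most $2/\beta$ rounds, each with $2^{O(r)}$ projections. Since $\tilde w$ and $g$ are grid points, all points of $W$ have polynomial bit length.
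\end{proof}

\subsection{Combining Approximate Oracles}\label{sec:mix}
An \emph{oracle} for a set $A$ of items is a procedure that, given $z\in\QQ^r$, returns $S\subseteq A$ with $\|v(S)-z\|\le\|z\|$. It has \emph{error $e\ge0$ at} $O\subseteq A$ if, for every $z$, its answer satisfies
\[
\|v(S)-z\|^2\le\|v(O)-z\|^2+e .
\]

\begin{lemma}\label{l:mix}
Suppose we are given oracles for disjoint sets $A_1,\dots,A_h$, rational points $c_1,\dots,c_h\in\cB$ and $z$, and positive integers $\lambda$, $1/\eta$ and $R\ge\|z\|$. With $\poly(h,\lambda,R,1/\eta)$ oracle calls, all at points of norm at most $3\lambda hR$, one can compute explicit distributions of independent random sets $S_i\subseteq A_i$ such that
\[
\Phi:=\lambda\Big\|\sum_i\EE v(S_i)-z\Big\|^2+\sum_i\EE\|v(S_i)-c_i\|^2
\]
is at most $\Phi^*+\eta$, where
\[
\Phi^*:=\lambda\Big\|\sum_iv(O_i)-z\Big\|^2+\sum_i\big(\|v(O_i)-c_i\|^2+e_i\big).
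\]
This holds for all $O_i$ and $e_i$ such that the $i$th oracle has error $e_i$ at $O_i$.
\end{lemma}
\begin{proof}
Start with $S_i=\varnothing$, so that $\Phi\le\Phi_0:=(\lambda+h)R^2$. In each step let $y=\sum_i\EE v(S_i)-z$. Call the $i$th oracle at $z_i=c_i-\lambda y$, obtaining $T_i$, and put $a_i=v(T_i)$. Replace each $S_i$ by $T_i$ with probability $\theta$, independently, unless this change of distribution would increase $\Phi$.

For a tuple $a$, define $\Delta(a)=\sum_ia_i-z-y$ and
\[
G(a)=2\lambda\ip y{\Delta(a)}+\sum_i\big(\|a_i-c_i\|^2-\EE\|v(S_i)-c_i\|^2\big).
\]
The proposed change turns $\Phi$ into $\Phi+\theta G(a)+\theta^2\lambda\|\Delta(a)\|^2$. Up to a term independent of $a$, the function $G(a)$ equals $\sum_i\|a_i-z_i\|^2$. Hence, for $o_i=v(O_i)$,
\[
G(a)\le G(o)+\sum_ie_i=\Phi^*-\Phi-\lambda\|\Delta(o)\|^2\le\Phi^*-\Phi .
\]
As $\Phi$ never increases, $\|y\|\le2hR$. It follows that $\|z_i\|\le3\lambda hR$, $\|a_i\|\le2\|z_i\|$, and $\lambda\|\Delta(a)\|^2\le Z:=81\lambda^3h^4R^2$. So the value $\Phi'$ after the step satisfies
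\[
\Phi'-\Phi^*\le(1-\theta)(\Phi-\Phi^*)+\theta^2Z .
\]
Take $\theta=\eta/(2Z)$. After $t=2\Phi_0/(\theta\eta)$ steps, $\Phi-\Phi^*\le(1-\theta)^t\Phi_0+\theta Z\le\eta$.
\end{proof}

For independent random subsets $S_i$ of disjoint sets, variances add. Therefore
\begin{equation}\label{round}
\EE\Big\|v\Big(\bigcup_iS_i\Big)-z\Big\|^2\le\Big\|\sum_i\EE v(S_i)-z\Big\|^2+\sum_i\EE\|v(S_i)-c_i\|^2 .
\end{equation}
By conditional expectations we can find an outcome $S$ for which $\|v(S)-z\|^2$ is at most the right-hand side. We call this \emph{rounding toward $z$}.

\subsection{Proof of Theorem~\ref{thm:net}}
Put
\[
b=2^{18},\qquad\delta_j=2^{-j},\qquad s_j=b^{-j}=\delta_j^{18},\qquad j_0=13+\lceil\log(1/\epsilon)\rceil,\qquad J=j_0+\lceil\log r\rceil .
\]
Fix $O^*\subseteq[n]$ with $\|v(O^*)\|\le1$. We must list a set $S$ with $\|v(S)-v(O^*)\|\le\epsilon$.

\paragraph{Slots.}
Call item $k$ \emph{large} if $\|v_k\|^2>s_J$ and \emph{small} otherwise. Let $\kappa(O)$ be the sum of $\|v_k\|^2$ over the small items of $O$. By Fact~\ref{f:trace}, $O^*$ has at most $1/s_J$ large items, and
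\begin{equation}\label{kappa}
\kappa(O^*)\le\sqrt{rs_J}\le\delta_{j_0}^2 .
\end{equation}
We run the algorithm below for every $p\le s_J^{-2}\log n+2$ and unite the lists. The residue classes modulo $p$ are called \emph{slots}, and an \emph{interval} is a union of consecutive slots. By Fact~\ref{f:hash} we may assume that each slot contains at most one large item of $O^*$.

\paragraph{Mass.}
Let $(w_j,W_j)$ be given by Lemma~\ref{l:code} for $\delta_j$, $1\le j\le J$. Put $N_j=\delta_j^9W_j$ and $w=\sum_j\delta_jw_j\in K\cap\cB$. The \emph{mass} of a set $O$ is
\[
\mu(O)=\|v(O)\|^2+\ip w{v(O)} .
\]
By \eqref{acute}, $\mu$ is monotone and is superadditive on disjoint sets. Also $\mu(O^*)\le2$. We need two more properties.
\begin{itemize}
\item[(I)] If $\mu(O)\le s_j$, then $\|v(O)-c\|^2\le9\delta_j^2s_j$ for some $c\in N_j$.
\item[(II)] If $O$ lies in an interval $I$ and $\mu(O)\le ts$ for an integer $t\ge1$ and some $s>0$, then $I$ can be partitioned into at most $2t$ intervals $I_i$, each of which is a single slot or satisfies $\mu(O\cap I_i)\le s$.
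\end{itemize}
For (I), the vector $a=\delta_j^{-9}v(O)$ lies in $K\cap\cB$ and satisfies $\ip{w_j}a\le\ip wa/\delta_j\le\delta_j^8\le\delta_j^6/4$, so Lemma~\ref{l:code} applies. For (II), repeatedly cut off the longest (possibly empty) initial interval in which $O$ has mass at most $s$, and then cut off the next slot. Each completed pair carries mass more than $s$, so there are fewer than $t$ such pairs.

\paragraph{The recursion.}
The \emph{base oracle} for an interval $I$ works as follows. For each $T\subseteq I$ that is empty or consists of one large item, it minimizes
\[
\Big\|v(T)+\sum_kx_kv_k-z\Big\|^2+\sum_kx_k\|v_k\|^2\qquad\text{over }x_k\in[0,1],
\]
where $k$ ranges over the small items of $I$. Adding each $k$ to $T$ independently with probability $x_k$ gives a set $S$ with $\EE\|v(S)-z\|^2$ at most this minimum. The oracle derandomizes this by conditional expectations and returns the best set found. It has error $\kappa(O)$ at every $O\subseteq I$ with at most one large item. Algorithm~\ref{alg} defines an oracle for each interval and each level $j_0\le j\le J$.

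\begin{algorithm}[htb]
\caption{\textsc{Near}$_j(I,z)$}\label{alg}
\begin{algorithmic}[1]
\If{$j=J$ or $I$ is a single slot}
\State \Return the answer of the base oracle for $I$ at $z$
\EndIf
\For{each partition of $I$ into $h\le2b$ intervals $I_1,\dots,I_h$ and each $(c_1,\dots,c_h)\in N_j^h$}
\State Apply Lemma~\ref{l:mix} to the oracles \textsc{Near}$_{j+1}(I_i,\cdot)$ with $\lambda=1$ and $\eta=\delta_j^2s_j$
\State Round toward $z$ and record the resulting set
\EndFor
\State \Return the set $S$ minimizing $\|v(S)-z\|$ among $\varnothing$ and the recorded sets
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{c:rec}
Let $O=O^*\cap I$. If $I$ is a single slot or $\mu(O)\le s_j$, then \textup{\textsc{Near}}$_j(I,\cdot)$ has error $\kappa(O)+40b\delta_j^2s_j$ at $O$.
\end{claim}
\begin{proof}
We use downward induction on $j$. If $I$ is a single slot or $j=J$, then $O$ has at most one large item and the claim holds. Otherwise take the partition from (II) with $t=b$ and $s=s_{j+1}$. Each $O_i=O\cap I_i$ has mass at most $s_j$, so (I) provides a point $c_i\in N_j$ for it. Note that $\delta_{j+1}^2s_{j+1}=\delta_j^2s_j/(4b)$. By the induction hypothesis, Lemma~\ref{l:mix} and \eqref{round}, the set $S$ recorded for these choices satisfies
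\[
\|v(S)-z\|^2-\|v(O)-z\|^2\le\sum_i\kappa(O_i)+2b(9+10)\delta_j^2s_j+\delta_j^2s_j\le\kappa(O)+40b\delta_j^2s_j.\qedhere
\]
\end{proof}

\paragraph{The top level.}
Write $\delta=\delta_{j_0}$, $s=s_{j_0}$, $\Lambda=4/s$ and $\rho=\delta/\Lambda$. For each interval $I$ and each $c\in\Gamma_\rho\cap\cB$, apply Lemma~\ref{l:mix} to the single oracle \textsc{Near}$_{j_0}(I,\cdot)$ with $z=c_1=c$, $\lambda=\Lambda$ and $\eta=\delta^2/\Lambda$. Store the resulting distribution and its value $\Phi(I,c)$.

Consider sequences $(I_1,c_1),\dots,(I_h,c_h)$ with $h\le\Lambda$ in which the $I_i$ partition the slots from left to right and every partial sum of the $c_i$ has norm at most $2$. For each attainable total $z=\sum_ic_i$, find a sequence of least cost $\sum_i\Phi(I_i,c_i)$. This is done by dynamic programming, where a state consists of the number of intervals used, the last slot, and the partial sum. Round the stored distributions of this sequence toward $z$, and put the resulting set $S$ in $\cF$. Since
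\[
\Big\|\sum_i(\EE v(S_i)-c_i)\Big\|^2\le\Lambda\sum_i\|\EE v(S_i)-c_i\|^2,
\]
inequality \eqref{round} shows that $\|v(S)-z\|^2$ is at most the cost of the sequence.

Now partition the slots by (II), applied to $O^*$ with $t=2/s$, and let $c_i\in\Gamma_\rho\cap\cB$ be the rounding of $v(O^*\cap I_i)$. The partial sums have norm at most $1+\delta$, and the total $z$ is within $\delta$ of $v(O^*)$. By Lemma~\ref{l:mix}, Claim~\ref{c:rec} and \eqref{kappa}, this sequence costs at most
\[
\Lambda(\Lambda+1)\rho^2+\kappa(O^*)+40b\delta^2s\Lambda+\delta^2\le(160b+4)\delta^2\le169b\delta^2 .
\]
The set listed for $z$ therefore satisfies $\|v(S)-v(O^*)\|\le(13\cdot2^9+1)\delta\le2^{13}\delta\le\epsilon$.

\paragraph{Running time.}
The bound on the norms of the queries starts at $3\Lambda$ and grows by a factor $6b$ per level, so it remains $\poly(r/\epsilon)$. Hence each use of Lemma~\ref{l:mix} takes $\poly(r/\epsilon)$ steps, its probabilities have $\poly(r/\epsilon)$ bits, and all queries have $\poly(\cL,r/\epsilon)$ bits. A call at level $j$ makes at most
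\[
(p|N_j|)^{O(1)}\poly(r/\epsilon)\le\big((r/\epsilon)\log n\big)^{O(1)}2^{O(r2^{-j})}
\]
calls at level $j+1$. The product over all levels is $((r/\epsilon)\log n)^{O(\log r)}2^{O(r)}$. This is at most $(1/\epsilon)^{O(r)}n^{O(1)}$, because $\log r\cdot\log\log n\le\log^2r+(\log\log n)^2$. The codebooks and the top level contribute another factor $(1/\epsilon)^{O(r)}\poly(\cL)$. This proves Theorem~\ref{thm:net}.\qed

\subsection{Several Functions at Once}
A \emph{load function} is a function $g(x)=x^TQx+q^Tx$ on $\{0,1\}^n$ with $Q$ doubly nonnegative and $q\ge0$. The \emph{joint rank} of several load functions is the rank of the sum of their matrices.

\begin{corollary}\label{cor:net}
Let $g_1,\dots,g_m$ be load functions of joint rank $r$, and let $0<\gamma\le1/2$. In time $(m/\gamma)^{O(r+m)}n^{O(m)}\poly(\cL)$ one can list a family that contains, for each $O\subseteq[n]$, a set $S$ with $|g_i(S)-g_i(O)|\le\gamma g_i(O)$ for all $i$.
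\end{corollary}
\begin{proof}
Guess $D_i$ with $g_i(O)\le D_i\le2g_i(O)$. There are $O(n\log n)$ choices for each $i$, since $g_i(O)$ lies between $\max_{k\in O}g_i(\{k\})$ and $n^2$ times this number. If $D_i=0$, delete all items with $g_i(\{k\})>0$. None of them is in $O$, and by semidefiniteness $g_i$ vanishes on the rest. Let
\begin{equation}\label{combined}
Q=\frac1m\sum_{i:\,D_i>0}\Big(\frac{Q_i}{D_i}+\frac{q_iq_i^T}{D_i^2}\Big).
\end{equation}
This matrix is doubly nonnegative of rank at most $r+m$. If $g_i(x)\le D_i$ for all $i$, then $x^TQx\le1$, and for $\rho\le1/m$,
\begin{equation}\label{transfer}
(x-y)^TQ(x-y)\le\rho^2\quad\Longrightarrow\quad|g_i(y)-g_i(x)|\le4m\rho D_i\ \text{ for all }i.
\end{equation}
Indeed, $(x^TQ_ix/D_i)^{1/2}$ and $q_i^Tx/D_i$ are at most $1$, and each changes by at most $m\rho\le1$ when $x$ is replaced by $y$. Now apply Theorem~\ref{thm:net} with accuracy $\rho=\gamma/(8m)$.
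\end{proof}

\section{Approximation Algorithms for Quadratic Packing and Covering}\label{sec:qp}
Given load functions $g_1,\dots,g_m$ and numbers $C_i\ge0$, we consider
\begin{align*}
\textsc{(Packing)}\qquad&\max\{f(x):\ g_i(x)\le C_i\ \text{ for } i\in[m],\ x\in\{0,1\}^n\},\\
\textsc{(Covering)}\qquad&\min\{f(x):\ g_i(x)\ge C_i\ \text{ for } i\in[m],\ x\in\{0,1\}^n\}.
\end{align*}
Following \cite{EN14}, we write \textsc{Pack-Lin} and \textsc{Cover-Lin} when $f(x)=u^Tx$ with $u\ge0$, \textsc{Pack-Quad} when $f$ is a load function, and \textsc{Pack-Sub} when $f$ is a nonnegative submodular function given by a value oracle. Let $r$ be the joint rank of all load functions in the instance. It is at most the sum of their cp-ranks. All our algorithms satisfy the constraints exactly.

\begin{theorem}\label{thm:lin}
A $(1-\epsilon)$-approximate solution to \textup{\textsc{Pack-Lin}} or \textup{\textsc{Pack-Quad}} can be found deterministically in time $(m/\epsilon)^{O(r)}n^{O(m/\epsilon)}\poly(\cL)$. In particular, both problems admit a PTAS when $m$ is fixed and $r=O(\log n)$.
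\end{theorem}

Let $F(y)$ be the multilinear extension of $f$, that is, its expected value when each item $k$ is chosen independently with probability $y_k$. Call $\alpha\le1$ \emph{attainable} (for monotone, or for all, nonnegative submodular functions) if some randomized polynomial-time algorithm does the following. Given such a function and a down-closed polytope $P\subseteq[0,1]^n$, described as the projection of an explicit linear system, it returns $y\in P$ with $\EE F(y)\ge\alpha\max\{f(S):\bone_S\in P\}$. Every $\alpha<1-1/e$ is attainable for monotone functions \cite{CCPV11}, and $0.401$ is attainable in general \cite[Theorem 1.2]{BF24}. (A better constant was recently obtained with exact oracles for $F$ and $\nabla F$ \cite{CGL26}; we do not use it.)

\begin{theorem}\label{thm:sub}
If $\alpha$ is attainable and $m,\epsilon$ are fixed, then \textup{\textsc{Pack-Sub}} has a randomized algorithm with expected ratio $\alpha-\epsilon$ and running time $((r+1)\log n)^{O(r)}\poly(\cL)$. This is polynomial for $r=O(\log n/\log\log n)$.
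\end{theorem}

\begin{theorem}\label{thm:cov}
A $(1+\epsilon)$-approximate solution to a feasible instance of \textup{\textsc{Cover-Lin}} can be found deterministically in time $(m/\epsilon)^{O(r)}n^{O(m/\epsilon)}\poly(\cL)$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Assume ETH. There is an absolute constant $\epsilon_0>0$ such that, for every computable, nondecreasing and unbounded function $h$, the problem $\max\{u^Tx: x^TQx\le C,\ x\in\{0,1\}^n\}$ has no polynomial-time $(1-\epsilon_0)$-approximation in either of the following cases:
\begin{itemize}
\item[(i)] $Q$ is given as a sum of at most $h(n)\log n$ nonnegative symmetric rank-one matrices;
\item[(ii)] $Q$ is nonnegative and symmetric of rank at most $h(n)$, but may be indefinite.
\end{itemize}
\end{theorem}

Thus the range of Theorem~\ref{thm:lin} is optimal, and semidefiniteness is needed for any growing rank. Nonnegativity is needed already at rank one: deciding whether $(\sum_ka_kx_k-tx_0)^2\le0$ has a binary solution with $x_0=1$ is the subset sum problem.

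We record some properties of a load function $g$. On binary vectors it is a sum of nonnegative monomials in one or two variables, so it is monotone and supermodular. Writing $\partial_kg(O)=g(O)-g(O\setminus\{k\})$, we have for $G\subseteq O$
\begin{equation}\label{marg}
\frac12\sum_{k\in G}\partial_kg(O)\le g(O)-g(O\setminus G)\le\sum_{k\in G}\partial_kg(O).
\end{equation}
For a fixed set $H$, the function $g(S\,|\,H)=g(S\cup H)-g(H)$ is a load function on $[n]\setminus H$, and passing to these functions does not increase the joint rank. We assume $n\ge m/\epsilon$, since otherwise exhaustive search meets our time bounds. Factors $(m/\epsilon)^{O(m)}$ are then absorbed in $n^{O(m)}$.

\subsection{Linear Objective Function and Net-based Method}
Corollary~\ref{cor:net} may overshoot the constraints slightly. We make room for this by giving up a small part of the optimum.

\begin{lemma}\label{l:slack}
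For every $O\subseteq[n]$, weights $\omega\in\RR_+^O$ and integer $p\ge1$, there are $H\subseteq O'\subseteq O$ with $|H|\le p$ such that
\[
\omega(O\setminus O')\le\frac mp\,\omega(O)\qquad\text{and}\qquad g_i(O'\,|\,H)\le\Big(1-\frac1p\Big)g_i(O\,|\,H)\quad\text{for all }i.
\]
\end{lemma}
\begin{proof}
If $|O|\le p$, take $H=O'=O$. Otherwise sort $O$ by nonincreasing weight and cut it into consecutive rows of $p$ items, the last possibly shorter. Let $H$ be the first row, and let $G_t$ consist of the $t$th items of the other rows. Each item weighs at most the average of the preceding row, so $\omega(G_t)\le\omega(O)/p$. Every monomial of $g_i(O\,|\,H)$ meets one of $G_1,\dots,G_p$. Hence deleting a suitable group decreases $g_i(O\,|\,H)$ by at least a $1/p$ fraction. Delete one such group for each $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let $p=\lceil4m/\epsilon\rceil$. For each $H$ with $|H|\le p$, apply Corollary~\ref{cor:net} with $\gamma=1/p$ to $f(\cdot\,|\,H)$ and the $g_i(\cdot\,|\,H)$. Return the best feasible set $H\cup S$ with $S$ in the list. The running time is as stated.

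Let $O$ be optimal, and apply Lemma~\ref{l:slack} with $\omega_k=\partial_kf(O)$. By \eqref{marg}, $\omega(O)\le2f(O)$ and $f(O')\ge f(O)-\omega(O\setminus O')\ge(1-\epsilon/2)\OPT$. Let $S$ be the listed set that approximates $O'\setminus H$. Then
\[
g_i(S\,|\,H)\le(1+1/p)(1-1/p)\,g_i(O\,|\,H)\le C_i-g_i(H),
\]
so $H\cup S$ is feasible. Moreover $f(H\cup S)\ge(1-1/p)f(O')\ge(1-\epsilon)\OPT$.
\end{proof}

\subsection{Submodular Objective Function and Sketch-based Method}
A net does not preserve a submodular objective. Instead we guess the sketch of Fact~\ref{f:sketch} for the optimal solution, and show that every fractional point with nearly the same sketch can be rounded with small variance.

Suppose the items are partitioned into parts, and $x\ge0$ sums to at most $1$ on each part. Let $R(x)$ be the random set that, independently for each part, contains at most one of its items, namely $k$ with probability $x_k$. For every submodular $f$,
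\begin{equation}\label{pipage}
\EE f(R(x))\ge F(x).
\end{equation}
This is the pipage argument \cite{CCPV11}. Within a part, replace $(x_k,x_l)$ by $(x_k+x_l,0)$ or $(0,x_k+x_l)$ at random so as to preserve the mean. As $F$ is convex in this direction, its expectation does not decrease. Repeat until each part has at most one nonzero coordinate, and then use multilinearity.

\begin{lemma}\label{l:poly}
In the setting of Section~\ref{sec:net}, let $\eta\in(0,1)$ be fixed. In time $(r\log n)^{O(r)}\poly(\cL)$ one can list explicit polytopes $P\subseteq[0,1]^n$, each with a partition of the items, with the following property. For every $O$ with $\|v(O)\|\le1$, some listed $P$ contains $\bone_O$ and satisfies $\EE\|v(R(x))-v(O)\|^2\le10\eta$ for all $x\in P$.
\end{lemma}
\begin{proof}
Here we call $k$ large if $\|v_k\|^2>\eta^2/r$. By Fact~\ref{f:trace}, $O$ has at most $r/\eta^2$ large items, and its other items have total squared norm at most $\eta$. By Fact~\ref{f:hash} we can guess a modulus $2\le p=O(r^2\log n)$ that separates the large items of $O$. The large items of $[n]$ form the parts $A_1,\dots,A_p$ according to their residues, and every other item is a part by itself. Take $\xi_1,\dots,\xi_p\in\RR^q$ from Fact~\ref{f:sketch}, and define the linear maps
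\[
a_t(x)=\sum_{k\in A_t}x_kv_k,\qquad Y(x)=\sum_{t=1}^pa_t(x)\otimes\xi_t .
\]
Both $v(O)$ and $Y(\bone_O)$ have norm at most $1$. Guess grid cells of diameter at most $\eta$ that contain them. Also guess $\tau$, the number $\sum_{k\in O}\|v_k\|^2$ rounded up to a multiple of $\eta$. There are $2^{O(rq)}=(r\log n)^{O(r)}$ guesses. Let $P$ consist of the $x\ge0$ that sum to at most $1$ on each part, have $Vx$ and $Y(x)$ in the guessed cells, and satisfy $\sum_kx_k\|v_k\|^2\le\tau$. Then $\bone_O\in P$.

Let $x\in P$. As $\|\sum_ta_t(x)\|\le\|Vx\|\le2$, two applications of Fact~\ref{f:sketch} with $a_t'=0$ give
\[
\sum_t\|a_t(x)\|^2\ge\|Y(x)\|^2-4\eta\ge\|Y(\bone_O)\|^2-6\eta\ge\sum_t\|a_t(\bone_O)\|^2-7\eta\ge\tau-9\eta .
\]
The last step uses that each $A_t$ contains at most one item of $O$. Consequently,
\[
\EE\|v(R(x))-v(O)\|^2\le\|Vx-v(O)\|^2+\sum_kx_k\|v_k\|^2-\sum_t\|a_t(x)\|^2\le\eta^2+9\eta.\qedhere
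\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $p=\lceil2m/\epsilon\rceil$, $\rho=1/(4mp)$ and $\eta=\epsilon\rho^2/(220m)$. Order an optimal set $O$ arbitrarily, and let $\omega_k$ be the marginal value of $k$ given its predecessors. Submodularity and optimality give $\omega_k\ge f(O)-f(O\setminus\{k\})\ge0$. The sets $H,O'$ of Lemma~\ref{l:slack} satisfy
\[
f(O')\ge f(\varnothing)+\omega(O')\ge(1-\epsilon/2)\OPT.
\]

Guess $H$, put $D_i=C_i-g_i(H)$, and delete every item $k$ for which $H\cup\{k\}$ is infeasible. Constraints with $D_i=0$ become vacuous and are omitted. Form the matrix \eqref{combined} for the functions $g_i(\cdot\,|\,H)$, and let $v_k$ be its vectors. For $O_1=O'\setminus H$ we have $g_i(O_1\,|\,H)\le(1-1/p)D_i$. So $\|v(O_1)\|\le1$, and by \eqref{transfer} the set $H\cup R$ is feasible whenever $\|v(R)-v(O_1)\|\le\rho$.

Guess the polytope $P$ of Lemma~\ref{l:poly} for $O_1$. Run the fractional algorithm for $f(H\cup\cdot)$ on $\{y:0\le y\le x\text{ for some }x\in P\}$, obtaining $y$, and find $x\in P$ with $x\ge y$. Draw $R=R(x)$, and obtain $S$ by keeping each $k\in R$ independently with probability $y_k/x_k$. Then $S$ is distributed as $R(y)$, so \eqref{pipage} gives $\EE f(H\cup S)\ge\alpha f(O')$. We return the best feasible set $H\cup S$ over all guesses, or $\varnothing$ if there is none.

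It remains to bound the contribution of infeasible outcomes. These occur only if $e:=\|v(R)-v(O_1)\|>\rho$. Partition $S$ into the least number $t$ of sets $T$ with $H\cup T$ feasible. Then $f(H\cup S)\le t\cdot\OPT$, because nonnegative submodular functions are subadditive. The union of any two of these sets violates a constraint. By superadditivity of the $g_i(\cdot\,|\,H)$ and the inequality $a\le1+a^2$ for their linear terms,
\[
\lfloor t/2\rfloor\le\sum_i\frac{g_i(S\,|\,H)}{D_i}\le m(1+\|v(S)\|^2)\le m\big(1+(1+e)^2\big).
\]
For $e>\rho$ this gives $t\le11me^2/\rho^2$. Since $\EE e^2\le10\eta$, infeasible outcomes contribute at most $110m\eta\rho^{-2}\OPT=\epsilon\OPT/2$ to the expectation. The expected ratio is therefore at least $\alpha-\epsilon$.
\end{proof}

\subsection{Minimization Problem -- a Surplus-based Approach}
For covering, slack cannot always be bought by adding a few cheap items. We therefore build a greedy chain of sets for each constraint. Either the chain satisfies the constraint while spending little outside the optimum, or what it spends outside creates the surplus we need.

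If the items of cost zero are feasible, we return them. Otherwise fix an optimal set $O$, and let $p=\lceil15m/\epsilon\rceil$ and $\eta=1/p$. Guess a power of two $B$ with $\OPT\le B\le2\OPT$. Also guess the set $H_0$ of items of $O$ that cost more than $\eta B$; it has fewer than $p$ elements.

\begin{lemma}\label{l:chain}
For each constraint $g(x)\ge C$, at most $n$ applications of Corollary~\ref{cor:net} yield a strictly increasing chain $H_0\subset H_1\subset\cdots$ in which some member $H_t$ satisfies $u(H_t\setminus O)\le7\eta B$ and
\begin{equation}\label{surplus}
g(O\cup H_t)\ge C+\frac{\eta^2}{48}\big(C-g(H_t)\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $H$ be the current member and $D=C-g(H)$. Stop if $D\le0$. Otherwise, $O\setminus H$ can be split into $p$ groups of cost at most $2\eta B$, by always adding the next item to the cheapest group. Every monomial of $g(O\,|\,H)\ge D$ lies in the union of two groups. So some such union $U$ has $u(U)\le4\eta B$ and $g(U\,|\,H)\ge\eta^2D$. By Corollary~\ref{cor:net} with $\gamma=1/2$, we find $T\subseteq[n]\setminus H$ with
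\[
u(T)\le6\eta B\qquad\text{and}\qquad g(T\,|\,H)\ge\eta^2D/2 .
\]
(If there is no such listed set, the guesses were wrong and we abandon them.)

Put $\lambda=\eta D/(24B)$, so that $g(T\,|\,H)-\lambda u(T)>0$. As long as some $k\in T$ has $\partial_kg(H\cup T)<\lambda u_k$, delete it from $T$. Each deletion increases $g(T\,|\,H)-\lambda u(T)$, so $T$ stays nonempty. The next member of the chain is $H\cup T$. By supermodularity and \eqref{marg},
\begin{equation}\label{step}
g(O\cup H\cup T)-g(O\cup H)\ge g(H\cup T)-g(H\cup(T\cap O))\ge\frac{\eta D}{48B}\,u(T\setminus O).
\end{equation}

Let $t$ be the first index with $g(H_t)\ge C$ or $u(H_t\setminus O)\ge\eta B$. Then $u(H_t\setminus O)\le7\eta B$. If $g(H_t)\ge C$, then \eqref{surplus} is immediate. Otherwise every earlier step had $D\ge C-g(H_t)$, and summing \eqref{step} over these steps gives \eqref{surplus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
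Guess the right member of each of the $m$ chains, and let $H$ be their union. Then $u(H\setminus O)\le7m\eta B$. Put $\gamma=\eta^2/96$. By monotonicity, \eqref{surplus} holds with $H$ in place of $H_t$, that is,
\[
g_i(O\,|\,H)\ge(1+2\gamma)(C_i-g_i(H))\qquad\text{for all }i.
\]
Apply Corollary~\ref{cor:net} to $u$ and the $g_i(\cdot\,|\,H)$, and let $S$ be the listed set that approximates $O\setminus H$. As $(1-\gamma)(1+2\gamma)\ge1$, the set $H\cup S$ is feasible. Its cost is at most
\[
u(H\setminus O)+(1+\gamma)u(O)\le(1+15m\eta)\OPT\le(1+\epsilon)\OPT .
\]
We return the cheapest feasible set over all $n^{O(m/\epsilon)}\poly(\cL)$ guesses.
\end{proof}

\subsection{Hardness Beyond Logarithmic Rank}
A 2-CSP has $k$ variables over an alphabet $\Sigma$ and $E$ constraints, each on two distinct variables. Guruswami et al.\ \cite{GLRSW24} proved the following under ETH. For some absolute $\epsilon_1>0$ and every computable $\phi$, no algorithm running in $\phi(k)$ times polynomial time distinguishes satisfiable instances from those in which every assignment violates at least $\epsilon_1E$ constraints.

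After halving $\epsilon_1$ we may assume $E\le2k^2$. Indeed, if a pair of variables carries a fraction $\varphi$ of the constraints, replace these by $\lceil\varphi k^2\rceil$ copies of their conjunction.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\epsilon_0=\epsilon_1/20$. Create an item $(e,\sigma)$ of value $1$ for each constraint $e$ and each assignment $\sigma$ to its two variables that satisfies it.

(i) Let $d_y\ge1$ be the number of constraints containing the variable $y$. Greedily construct a code $c:\Sigma\to\{0,1\}^\ell$ of length $\ell=O(\log|\Sigma|)$ and distance at least $\ell/4$. Put $X_e=\sum_\sigma x_{e,\sigma}$. For $y\in e$, let $X_{e,y,j}^\beta$ be the part of this sum in which the $j$th bit of $c(\sigma(y))$ equals $\beta$. Set $C=3E$ and
\[
x^TQx=\sum_e\Big(1+\sum_{y\in e}\frac1{d_y}\Big)X_e^2+\sum_y\frac1{\ell d_y}\sum_{(e,e')}\ \sum_{j=1}^\ell\big(X^1_{e,y,j}+X^0_{e',y,j}\big)^2,
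\]
where $(e,e')$ runs over ordered pairs of distinct constraints containing $y$. There are $O(k^4\log|\Sigma|)$ squares.

Each chosen item contributes exactly $3$ by itself. Two items of the same constraint contribute at least $2$ more. Two items of different constraints contribute nothing more if they agree, and at least $1/(2d_y)$ for each shared variable $y$ on which they disagree. In particular, a satisfying assignment gives a feasible set of $E$ items.

Conversely, consider a feasible set of at least $(1-\epsilon_0)E$ items. Its pairs contribute at most $3\epsilon_0E$. Keep one item of each represented constraint. This discards at most $1.5\epsilon_0E$ items, so at most $2.5\epsilon_0E$ constraints are unrepresented. If $n_y$ is the number of ordered pairs of kept items that disagree on $y$, then $\sum_yn_y/d_y\le12\epsilon_0E$.

Let each variable choose one of its constraints uniformly at random and copy its value from the kept item, taking any value if there is none. A represented constraint can be violated only if one of its variables chooses an unrepresented constraint or a disagreeing item. The expected number of violated constraints is thus at most $(2.5+5+12)\epsilon_0E<\epsilon_1E$. Hence a $(1-\epsilon_0)$-approximation decides the gap problem.

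Finally, add items with zero value and zero rows until $n\ge|\Sigma|$ and $h(n)$ exceeds a sufficiently large multiple of $k^4$. The instance then satisfies (i), and its size is at most a computable function of $k$ times $\poly(|\Sigma|)$.

(ii) We use the consistency graph of \cite{FGLSS96}. Regard $\Sigma$ as a set of integers, let $C=0$, and let the entry of $Q$ for $(e,\sigma)$ and $(e',\sigma')$ be $\sum_{y\in e\cap e'}(\sigma(y)-\sigma'(y))^2$. Each variable contributes a matrix of rank at most $3$. The feasible sets are exactly the consistent ones, so the optimum is the largest number of simultaneously satisfiable constraints. Pad the instance until $h(n)\ge3k$.
\end{proof}

\section{Applications to Several Objectives}
Elbassioni and Nguyen \cite[Section 4]{EN14} treat several nonlinear objectives at constant cp-rank through approximate Pareto frontiers. These results also extend to logarithmic rank.

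\begin{theorem}\label{thm:pareto}
Consider $m$ packing constraints and $d$ further load functions $f_1,\dots,f_d$, where $m,d,\epsilon$ are fixed and the joint rank is $O(\log n)$. In polynomial time one can list feasible sets such that, for every feasible $O$, some listed $S$ satisfies $|f_j(S)-f_j(O)|\le\epsilon f_j(O)$ for all $j$.
\end{theorem}
\begin{proof}
Follow the proof of Theorem~\ref{thm:lin} with $p=\lceil4dm/\epsilon\rceil$ and $\omega_k=\sum_j\partial_kf_j(O)/f_j(O)$, omitting the $j$ with $f_j(O)=0$. By \eqref{marg}, $\omega(O)\le2d$ and $(1-\epsilon/2)f_j(O)\le f_j(O')\le f_j(O)$ for all $j$. Apply Corollary~\ref{cor:net} to all $m+d$ functions, and keep every feasible set $H\cup S$.
\end{proof}

The list is an approximate Pareto frontier, whichever of the $f_j$ are maximized or minimized. Taking its best member gives a PTAS for maximizing a product of a fixed number of load functions. The same holds for a sum of a fixed number of ratios of load functions, over the feasible sets on which the denominators are positive.

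\section{Conclusion}
Under ETH, a fixed number of doubly nonnegative packing constraints admits a PTAS exactly up to rank $O(\log n)$, and complete positivity plays no role in this threshold. Two questions remain. For submodular objectives we reach only rank $O(\log n/\log\log n)$, because the whole sketch is guessed at once, and it would be interesting to reach $O(\log n)$. For covering we have a PTAS at rank $O(\log n)$, but we have not proved a matching lower bound.

\end{document}
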